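\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\carrier}{\mathit{carrier}}
\newcommand{\SSS}{{\cal S}}

\title{Approximation of Convex Recolorings: the $5/4$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is convex if every color class is connected. The convex recoloring problem, which originates in phylogenetics, asks for the least total weight of vertices whose colors must be changed to achieve convexity. The best approximation ratios known for it have been $2$ for strings, and $2+\eps$ for trees and for graphs of bounded treewidth.

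We present a deterministic polynomial time $(5/4+\eps)$-approximation algorithm for graphs of any fixed treewidth. The constant $5/4$ is optimal: for every $\eps>0$ there is a treewidth at which the ratio $5/4-\eps$ is NP-hard to achieve. For trees, and hence for strings, we obtain a ratio strictly below $5/4$. We also show that the ratio $20/19-\eps$ is NP-hard to achieve even for unweighted strings.
\end{abstract}

\section{Introduction}

A biological character assigns a state to each species in a phylogenetic tree, and so it can be regarded as a coloring of the tree. If no state arose more than once during evolution, then the species in each state form a subtree, and the coloring is called \emph{convex}. Observed characters often fail to be convex. Moran and Snir \cite{MS08} proposed to measure this failure by the \emph{recoloring distance}, the least weight of vertices that must change color, and proved that computing it is NP-hard even for strings (paths).

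In \cite{MS07} the same authors gave a $2$-approximation algorithm for strings and a $3$-approximation algorithm for trees, and asked how far these ratios can be lowered. Bar-Yehuda, Feldman and Rawitz \cite{BFR08} obtained the ratio $2+\eps$ for trees, and Kammer and Tholey \cite{KT12} obtained it for graphs of bounded treewidth. To our knowledge these are still the best ratios; see \cite{LML26} for a recent account. Smaller ratios are known for unweighted inputs in which each color appears at most twice. On such strings Lima and Wakabayashi \cite{LW14} achieved $3/2$, and Bar-Yehuda, Kutiel and Rawitz \cite{BKR18} achieved $5/4$. On the negative side, general graphs admit no $n^{1-\eps}$-approximation unless P${}={}$NP \cite{MW20}. Dondi and Sikora \cite{DS21} proved that maximizing the number of retained vertices of a string is APX-hard when each color appears at most twice. At least half of such a string can be retained, so their result also excludes an approximation scheme for the recoloring distance.

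In this work we prove the following, for the weighted model with no restriction on the coloring.
\begin{itemize}
\item For every fixed $t$ and $\eps>0$, there is a polynomial time $(5/4+\eps)$-approximation algorithm for graphs of treewidth at most $t$ (Theorem~\ref{thm:tw}).
\item Unless P${}={}$NP, no constant below $5/4$ can be achieved for all fixed $t$ (Theorem~\ref{thm:hardtw}).
\item For trees there is a polynomial time algorithm with ratio $5/4-10^{-13}$ (Theorem~\ref{thm:tree}). The gain is tiny, but it shows that the threshold for bounded treewidth is not the threshold for trees.
\item For strings the ratio $20/19-\eps$ is NP-hard to achieve (Theorem~\ref{thm:hardstr}).
\end{itemize}
We do not determine the exact threshold for trees or for strings.

The algorithms first split each color into \emph{shades}, so that only boundedly many shades cross any part of the graph. Bounding the number of crossing colors is an idea of \cite{BFR08}, where it is done by the local ratio technique and costs a factor of $2+\eps$. Our splitting costs only $1+\eps$. We then solve a linear program of Sherali--Adams type over the root paths of a shallow tree decomposition, and round it from the top down. This kind of relaxation and rounding was developed for sparsest cut by Chlamt\'a\v{c}, Krauthgamer and Raghavendra \cite{CKR10} and by Gupta, Talwar and Witmer \cite{GTW13}. Lee, Nagarajan and Shen \cite{LNS16} applied it to the states of a dynamic program. In our setting it makes two shades of one color conditionally independent, so they are both used with probability at most $1/4$.

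Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:shades} constructs the shades, and Section~\ref{sec:lp} derives a lower bound on the optimum from a linear program. Sections~\ref{sec:tw} and~\ref{sec:tree} give the algorithms for bounded treewidth and for trees. Section~\ref{sec:hard} contains the hardness results, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The input is a triplet $(G,C,w)$, where $G=(V,E)$ is a connected graph on $n$ vertices, $C$ is a partial coloring of $V$, and $w$ assigns a nonnegative rational weight to each vertex. Vertices of weight zero are treated as uncolored. We write $V_d$ for the set of vertices of color $d$, and consider only colors with $V_d\ne\emptyset$.

A \emph{block} is a set of vertices which is empty or induces a connected subgraph. A \emph{convex recoloring} is a family $(B_d)$ of pairwise disjoint blocks, one for each color. It \emph{retains} the vertices of $V_d\cap B_d$ and \emph{overwrites} those of $V_d\setminus B_d$. Its cost is $\sum_d w(V_d\setminus B_d)$, and $\OPT$ is the minimum cost. The blocks can always be enlarged to cover $V$ without raising the cost, so for trees this is the weighted model of \cite{MS07}.

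For a set $U$ of vertices of a tree, $\carrier(U)$ is the smallest subtree containing $U$. A \emph{tree decomposition} of $G$ is a tree $D$ with a \emph{bag} $X_a\subseteq V$ at each node $a$, such that each edge of $G$ lies in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. It follows that the nodes whose bags meet a given block form a subtree. The graph has \emph{treewidth} at most $t$ if it has a tree decomposition with bags of size at most $t+1$. We use two results of Bodlaender. For fixed $t$, such a decomposition can be found in linear time \cite{Bod96}. Also, a decomposition of an $N$-vertex graph can be converted in polynomial time into a rooted binary one of depth $O(\log N)$, at most tripling the maximum bag size \cite{Bod88}.

Throughout Sections~\ref{sec:shades}--\ref{sec:tree} we fix a decomposition $D$ with bags of size at most $b=t+1$. For each vertex $v$ we fix a \emph{home} node $h(v)$ with $v\in X_{h(v)}$. When $G$ is a tree we root it and take $D=G$, $h(v)=v$, and $X_v$ equal to $v$ together with its parent.

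\begin{observation}\label{obs:forest}
If no vertex of a tree lies in three members of a family of subtrees, then the intersection graph of the family is a forest.
\end{observation}
\begin{proof}
The intersection graph is chordal \cite{Gav74}. It has no triangle, because three pairwise intersecting subtrees have a common vertex.
\end{proof}

\section{Splitting Colors into Shades}\label{sec:shades}

Suppose that each set $V_d$ is partitioned into nonempty sets called \emph{shades}, and let $\SSS_d$ be the set of shades of color $d$. For a shade $s$, let $K_s=\carrier(h(s))$, a subtree of $D$. A \emph{shade recoloring} is a family $(B_s)$ of pairwise disjoint blocks, one for each shade, and its cost is $\sum_s w(s\setminus B_s)$. A shade $s$ is \emph{active} if $B_s\neq\emptyset$. The shade recoloring is \emph{proper} if each color has at most one active shade. In that case it gives a convex recoloring of no greater cost.

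\begin{lemma}\label{lem:shades}
Let $0<\eps\le1$ and $k=\lceil 12/\eps^2\rceil$. In polynomial time one can find shades such that
\begin{enumerate}
\item[(a)] each node of $D$ lies in $K_s$ for at most $b(k+2)$ shades $s$;
\item[(b)] some proper shade recoloring has cost at most $(1+\eps)\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof a \emph{pair} is an ordered pair $(u,v)$ of distinct vertices of the same color $d$. Its weight is $\omega(u,v)=w(u)w(v)/w(V_d)$. Introduce a variable $\xi_{a,d}\geq0$ for each node $a$ and color $d$. Let $m(u,v)$ be the minimum of $\xi_{a,d}$ over the nodes $a$ on the path from $h(u)$ to $h(v)$. Find an optimal solution $\xi$ of the problem
\[
\text{maximize } \sum_{(u,v)}\omega(u,v)\min\{1,m(u,v)\}
\quad\text{subject to}\quad \sum_d\xi_{a,d}\le b(k+1)\ \text{ for all }a,
\]
which can be written as a linear program of polynomial size. Put two distinct vertices $u,v$ of one color in the same shade if $m(u,v)\ge1$. This defines a partition, since $m(u,v)\ge\min\{m(u,z),m(z,v)\}$.

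(a) If $s\in\SSS_d$ has at least two vertices, then $\xi_{a,d}\ge1$ for all $a\in K_s$. Two such shades of color $d$ have disjoint carriers, as otherwise they would coincide. So a node $a$ lies in $K_s$ for at most $b(k+1)$ such shades. The remaining shades with $a\in K_s$ are single vertices of $X_a$, and there are at most $b$ of them.

(b) Let $(B^*_d)$ be an optimal convex recoloring. Put $r_d=w(V_d\cap B_d^*)$ and $\ell_d=w(V_d)-r_d$, so that $\OPT=\sum_d\ell_d$. Call a pair \emph{good} if both its vertices are retained. The other pairs have total weight at most
\[
\sum_d \frac{w(V_d)^2-r_d^2}{w(V_d)}\le 2\,\OPT .
\]
Let $P_d$ be the total weight of the good pairs of color $d$ whose vertices are in different shades.

Let $\xi^*_{a,d}$ be $1$ if $X_a$ meets $B_d^*$, and $0$ otherwise. Then $\sum_d\xi^*_{a,d}\le b$, so $(1-\theta)\xi+\theta(k+1)\xi^*$ is feasible for $0<\theta<1$. Consider the effect of passing from $\xi$ to this solution, for small $\theta$. For a good pair, $\xi^*_{a,d}=1$ along the whole path, so $m$ becomes $(1-\theta)m+\theta(k+1)$. Hence $\min\{1,m\}$ stays equal to $1$ if $m\ge1$, and grows by at least $\theta k$ if $m<1$. For any other pair, $\min\{1,m\}$ drops by at most $\theta$. As $\xi$ is optimal,
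\begin{equation}\label{eq:P}
k\sum_dP_d\le 2\,\OPT .
\end{equation}

Now give the block $B_d^*$ to a shade $s\in\SSS_d$ which maximizes $w(s\cap B_d^*)$, and give empty blocks to the other shades. This shade recoloring is proper. Its cost on color $d$ is $\ell_d+\Delta_d$, where $\Delta_d=r_d-\max_{s\in\SSS_d} w(s\cap B^*_d)$. Moreover,
\[
w(V_d)\,P_d=r_d^2-\sum_{s\in\SSS_d}w(s\cap B_d^*)^2\ \ge\ r_d\Delta_d .
\]
If $r_d\ge\eps\, w(V_d)/3$, this gives $\Delta_d\le 3P_d/\eps$. Otherwise $\Delta_d\le r_d\le\eps\ell_d/2$. By \eqref{eq:P},
$\sum_d\Delta_d\le\big(6/(k\eps)+\eps/2\big)\OPT\le\eps\,\OPT$.
\end{proof}

\section{Lower Bounds via Linear Programming}\label{sec:lp}

Fix the shades of Lemma~\ref{lem:shades}, and put $\beta=3b(k+3)$. By part (a) of that lemma, shade recolorings can be described by local data of bounded size. We give this description first, and then impose properness through linear constraints.

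\subsection{A local description of shade recolorings}

The next lemma is a standard dynamic programming construction.

\begin{lemma}\label{lem:states}
For fixed $t$ and $\eps$, one can construct in polynomial time a rooted binary tree $D'$ of depth $O(\log n)$, a set of $2^{O(\beta^2)}$ \emph{states} for each node, and a compatibility relation between the states of each node and those of its parent, such that:
\begin{enumerate}
\item[(a)] Each choice of one state per node, in which every parent and child are compatible, determines a shade recoloring.
\item[(b)] Each shade recoloring in which every active shade $s$ meets $B_s$ arises in this way.
\item[(c)] For each shade $s$ there is a node $a_s$ whose state determines whether $s$ is active. For each $v$ with $h(v)\in K_s$ there is a node whose state determines whether $v\in B_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a graph $H$ from $G$ by adding, for each shade $s$, a \emph{hub} $z_s$ adjacent to all $v$ with $h(v)\in K_s$. Adding $z_s$ to the bags of $K_s$ gives a tree decomposition of $H$ with bags of size at most $b(k+3)$. Convert it into a rooted binary decomposition $D'$ of depth $O(\log n)$, with bags $Y_a$ of size at most $\beta$. Assign each edge of $H$ to one node whose bag contains it.

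Call an edge set $F$ of $H$ \emph{legal} if, in the graph $(V(H),F)$, each hub has degree at most one and each component has at most one hub. For legal $F$, let $B_s$ be the component of $z_s$ with $z_s$ removed. These sets form a shade recoloring, in which $s$ is active exactly when $z_s$ has degree one. Every shade recoloring as in (b) is obtained by taking a spanning tree of each nonempty $B_s$ and joining $z_s$ to a vertex of $s\cap B_s$.

Let $F_a$ be the set of edges of $F$ assigned to $a$, and let $F^a$ be the union of these sets over $a$ and its descendants. The \emph{label} of $a$ consists of:
\begin{enumerate}
\item the set $F_a$;
\item the partition of $Y_a$ by the components of $F^a$, the number of hubs outside $Y_a$ in each of these components, and the $F^a$-degrees of the hubs in $Y_a$;
\item the partition of $Y_a$ by the components of $F$, and the $F$-degrees of the hubs in $Y_a$.
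\end{enumerate}
Item 2 at $a$ is a function of $F_a$ and of item 2 at the children: join the children's partitions with the edges of $F_a$, add up the hub counts and degrees, and restrict to $Y_a$. At the root, item 3 is read from item 2. At a child $a'$ of $a$, the partition in item 3 is the join of the partition in item 2 at $a'$ with the restriction to $Y_a\cap Y_{a'}$ of the partition in item 3 at $a$. The $F$-degree of a hub in $Y_{a'}$ is copied from $a$ if the hub is in $Y_a$, and otherwise equals its $F^{a'}$-degree. All these rules hold because $Y_a\cap Y_{a'}$ separates the two sides of the decomposition.

We allow only labels whose item 2 shows no hub of degree above one and no component with more than one hub. There are $2^{O(\beta^2)}$ such labels. A legal $F$ has allowed labels. Conversely, take allowed labels that obey the rules, and let $F=\bigcup_aF_a$. By induction, upwards for item 2 and then downwards for item 3, they are the labels of $F$. If $F$ were illegal, consider a lowest node $a$ for which $F^a$ is illegal. The offending hub or component would meet $Y_a$ and would be shown in item 2 at $a$. So $F$ is legal.

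A state of $a$ is a tuple of allowed labels for $a$ and its children which obeys the rules. The states of a parent and a child are compatible if they agree on the label of the child. This gives (a) and (b). For (c), use item 3 at a node whose bag contains $z_s$, or both $z_s$ and $v$.
\end{proof}

\subsection{The linear program}

A \emph{history at} $a$ is a sequence of compatible states along the path of $D'$ from the root to $a$. There are $n^{O(\beta^2)}$ histories. We have a variable $y(\sigma)\ge0$ for each history $\sigma$, and require
\begin{equation}\label{eq:cons}
\sum_{\sigma\text{ at the root}}y(\sigma)=1,\qquad
\sum_{\tau\text{ at }a'\text{ extending }\sigma}y(\tau)=y(\sigma),
\end{equation}
the latter for every history $\sigma$ at a node $a$ and every child $a'$ of $a$.

A solution of \eqref{eq:cons} defines a random shade recoloring. Choose the history $\sigma$ at the root with probability $y(\sigma)$. Having chosen $\sigma$ at a node, choose an extension $\tau$ at each child with probability $y(\tau)/y(\sigma)$, \emph{independently for the two children}. Each history $\sigma$ then occurs with probability $y(\sigma)$. By Lemma~\ref{lem:states}(c), the quantities
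\[
p_s=\Pr[s\text{ is active}],\qquad x_{v,s}=\Pr[v\in B_s]\quad(h(v)\in K_s)
\]
are linear functions of $y$. Note that $x_{v,s}\le p_s$.

Call two nodes \emph{comparable} if they lie on a common path from the root to a leaf. Suppose that $\sigma$ is a history at $a$ and that $a_s$ is comparable with $a$. Then $\Pr[\sigma\text{ occurs and }s\text{ is active}]$ is also linear in $y$, since this event is determined by the history at the lower of the two nodes. For every color $d$, node $a$ and history $\sigma$ at $a$, we require
\begin{equation}\label{eq:one}
\sum_{\substack{s\in\SSS_d\\ a_s\text{ comparable with }a}}\Pr[\sigma\text{ occurs and }s\text{ is active}]\ \le\ y(\sigma).
\end{equation}
Summing over the histories at the root gives $\sum_{s\in\SSS_d}p_s\le1$. The program LP minimizes, subject to \eqref{eq:cons} and \eqref{eq:one},
\[
Z=\sum_dZ_d,\qquad\text{where}\quad Z_d=\sum_{s\in\SSS_d}\sum_{v\in s}w(v)(1-x_{v,s}).
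\]

\begin{lemma}\label{lem:lower}
The optimal value of LP is at most $(1+\eps)\OPT$.
\end{lemma}
\begin{proof}
Take the proper shade recoloring of Lemma~\ref{lem:shades}(b), and discard every block $B_s$ that misses $s$. Represent it by states, and set $y(\sigma)=1$ for the histories that occur and $y(\sigma)=0$ for the rest. Constraints \eqref{eq:cons} hold, \eqref{eq:one} holds by properness, and $Z$ is the cost of the shade recoloring.
\end{proof}

The random shade recoloring need not be proper. The next lemma bounds the probability of a conflict.

\begin{lemma}\label{lem:pair}
Let $y$ be feasible for LP, and let $s,s'$ be distinct shades of one color. The probability that both are active is at most $(p_s+p_{s'})/4$, and also at most $p_s(1-p_s)$.
\end{lemma}
\begin{proof}
Condition on the history at the lowest common ancestor $a$ of $a_s$ and $a_{s'}$. The two shades are now active independently: either $a_s$ and $a_{s'}$ lie under different children of $a$, or one of them equals $a$ and its shade is already decided. By \eqref{eq:one}, the conditional probabilities $q,q'$ satisfy $q+q'\le1$. Hence $qq'\le(q+q')^2/4\le(q+q')/4$ and $qq'\le q(1-q)$. Take expectations, using the concavity of $q(1-q)$ for the second bound.
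\end{proof}

\section{A $(5/4+\eps)$-Approximation Algorithm for Bounded Treewidth}\label{sec:tw}

For each color $d$, list its shades as $s_1,s_2,\dots$ in order of nonincreasing weight. Put $W_j=w(s_j)$, with $W_j=0$ beyond the last shade. The following procedure rounds any feasible solution of LP.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
ROUND$(y)$:
\begin{enumerate}
\item Draw the random shade recoloring $(B_s)$ defined by $y$.
\item For each color $d$, let $B_d=B_{s_j}$ for the first active shade $s_j$ of $d$. If $d$ has no active shade, let $B_d=\emptyset$.
\end{enumerate}
\end{minipage}}
\end{center}

The output is a convex recoloring. Its cost on color $d$ is at most
\[
\Psi_d=\sum_{s\in\SSS_d}w(s\setminus B_s)+\sum_jW_j\cdot\mathbf 1[\,s_j\text{ and some earlier shade are active}\,].
\]
The first sum has expectation $Z_d$. Let $R_d$ be the expectation of the second sum.

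Let $N_j$ be the number of active shades among $s_1,\dots,s_j$, and define
\[
\lambda_j=W_j-W_{j+1}\ge0,\qquad \mu_j=\E N_j\le1,\qquad e_j=\E\max\{N_j-1,0\}.
\]
Substituting $W_i=\sum_{j\ge i}\lambda_j$ gives
\begin{equation}\label{eq:layers}
R_d=\sum_j\lambda_je_j,\qquad
Z_d=I_d+\sum_jW_j(1-p_{s_j})=I_d+\sum_j\lambda_j(j-\mu_j),
\end{equation}
where $I_d=\sum_{s\in\SSS_d}\sum_{v\in s}w(v)(p_s-x_{v,s})\ge0$.

\begin{lemma}\label{lem:quarter}
$R_d\le Z_d/4$ for every color $d$.
\end{lemma}
\begin{proof}
Sum the first bound of Lemma~\ref{lem:pair} over all pairs among $s_1,\dots,s_j$. This gives
\begin{equation}\label{eq:binom}
e_j\le\E\binom{N_j}{2}\le\frac{(j-1)\mu_j}{4}.
\end{equation}
As $\mu_j\le1$, we get $e_j\le(j-\mu_j)/4$. Now apply \eqref{eq:layers}.
\end{proof}

\subsection{Correctness and complexity}

ROUND can be derandomized by conditional expectations, fixing the states from the root downwards. Indeed, $\sum_d\Psi_d$ is a linear combination of polynomially many indicators, each of a conjunction of conditions on the states of single nodes. (The indicator in $\Psi_d$ is that of ``$s_j$ is active'' minus that of ``$s_j$ is active and $s_1,\dots,s_{j-1}$ are not''.) Given the states fixed so far, the probability of such a conjunction is computed by one upward pass over the histories. We thus obtain, deterministically, a convex recoloring of cost at most
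\begin{equation}\label{eq:round}
\sum_d(Z_d+R_d)\le\tfrac54Z .
\end{equation}

The algorithm computes the shades, solves LP, and applies ROUND. By Lemma~\ref{lem:lower} its ratio is at most $\frac54(1+\eps)$. Its running time is polynomial in the length of the input and in the size of LP, which is $n^{O(\beta^2)}$ with $\beta=O(t/\eps^2)$. Rescaling $\eps$, we have proved the following.

\begin{theorem}\label{thm:tw}
For every fixed $t\geq1$ and $\eps>0$, there is a deterministic polynomial time $(5/4+\eps)$-approximation algorithm for weighted convex recoloring of graphs of treewidth at most~$t$.
\end{theorem}

\section{A Ratio below $5/4$ for Trees}\label{sec:tree}

In this section $G$ is a tree, so $K_s$ is the carrier of $s$ in $G$. We show that Lemma~\ref{lem:quarter} is nearly tight only for colors which consist essentially of two shades, each active with probability close to $1/2$. When such colors account for almost all of $Z$, we use a different rounding.

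\subsection{Odd cycle constraints}

We first strengthen LP. Let $g$ be odd with $3\le g\le401$, and let $c_1,\dots,c_g$ be distinct shades, with $c_{g+1}=c_1$. Suppose that for each $i$ one of the following holds:
\begin{itemize}
\item $c_i$ and $c_{i+1}$ have the same color, and we put $\delta_i=0$;
\item a vertex $v\in K_{c_i}\cap K_{c_{i+1}}$ is specified, and we put $\delta_i=(p_{c_i}-x_{v,c_i})+(p_{c_{i+1}}-x_{v,c_{i+1}})$.
\end{itemize}
For each of these polynomially many choices we add the constraint
\begin{equation}\label{eq:cycle}
\sum_{i=1}^gp_{c_i}\le\frac{g-1}{2}+\sum_{i=1}^g\delta_i .
\end{equation}
The $0$--$1$ solution in the proof of Lemma~\ref{lem:lower} satisfies \eqref{eq:cycle}. To see this, note that $\delta_i\ge0$ always. If $c_i$ and $c_{i+1}$ are both active, then their colors differ and $v$ is in at most one of their blocks, so $\delta_i\ge1$. Finally, the number of active shades on the cycle is at most $(g-1)/2$ plus the number of indices $i$ for which $c_i$ and $c_{i+1}$ are both active.

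Let $y$ be an optimal solution of the strengthened program. Then $Z\le(1+\eps)\OPT$, and the analysis of ROUND applies to $y$.

\subsection{Critical colors}

\begin{lemma}\label{lem:fifth}
For $j\ge3$ we have $e_j\le(j-1)/5$.
\end{lemma}
\begin{proof}
Suppose that $j\ge4$. By \eqref{eq:binom}, $\E N_j^2\le\mu_j(j+1)/2$. The Cauchy--Schwarz inequality gives $\Pr[N_j\ge1]\ge2\mu_j/(j+1)$. So $e_j=\mu_j-\Pr[N_j\ge1]\le(j-1)/(j+1)\le(j-1)/5$.

Suppose that $j=3$, and let $a$ be the lowest common ancestor of $a_{s_1},a_{s_2},a_{s_3}$. As $D'$ is binary, one of the three shades, say $s$, has its node $a_s$ either equal to $a$ or alone under a child of $a$. Given the history at $a$, the activity of $s$ is independent of that of the other two. By \eqref{eq:one}, the three conditional probabilities add up to at most $1$. As in Lemma~\ref{lem:pair}, the probability that $s$ and at least one of the others are active is at most $p_s(1-p_s)$. By that lemma, the other two are both active with probability at most $(1-p_s)/4$. The sum of these two probabilities is $e_3$, so $e_3\le(1-p_s)(p_s+1/4)\le25/64<2/5$.
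\end{proof}

Let $\eta=10^{-4}$. Call a color $d$ \emph{critical} if $R_d>(1/4-\eta^2)Z_d$. Such a color has at least two shades, and we call $s_1$ and $s_2$ its \emph{main} shades. The \emph{core} of a main shade $s$ is $\{v\in s: x_{v,s}\ge p_s-\eta\}$.

\begin{lemma}\label{lem:critical}
Let $d$ be critical. Then $|p_s-1/2|<\eta$ for both its main shades $s$. Their two cores have total weight at most $Z_d/(1/2-\eta)$, and the rest of $V_d$ has weight at most $20\eta Z_d$.
\end{lemma}
\begin{proof}
Let $Q=\lambda_2(2-\mu_2)$ be the term with $j=2$ in the expression \eqref{eq:layers} for $Z_d$. Since $e_1=0$ and $\mu_j\le1$, Lemma~\ref{lem:fifth} gives
\[
(1/4-\eta^2)Z_d<R_d\le e_2Q+(Z_d-Q)/5 .
\]
By Lemma~\ref{lem:pair}, $e_2\le p_s(1-p_s)\le1/4$ for both main shades $s$. Substituting $e_2\le1/4$ yields $Z_d-Q<20\eta^2Z_d$. Since $1/5<1/4-\eta^2$, the same inequality forces $e_2>1/4-\eta^2$, and hence $|p_s-1/2|<\eta$.

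Each vertex $v$ of a main shade $s$ has $1-x_{v,s}>1/2-\eta$, which bounds the weight of the cores. The vertices of the main shades outside the cores have weight at most $I_d/\eta$. The other shades have weight
$\sum_{j\ge3}W_j=\sum_{j\ge3}(j-2)\lambda_j\le\sum_{j\ge3}\lambda_j(j-\mu_j)$.
Together these two weights are at most $(Z_d-Q)/\eta\le20\eta Z_d$.
\end{proof}

For a main shade $s$, let $T_s\subseteq K_s$ be the carrier of its core. Each $u\in T_s$ lies on a path between two core vertices $v,v'$, possibly equal. If $B_s$ contains $v$ and $v'$ then it contains $u$. Therefore
\begin{equation}\label{eq:core}
x_{u,s}\ge x_{v,s}+x_{v',s}-p_s\ge p_s-2\eta>1/3\qquad\text{for all }u\in T_s .
\end{equation}

For a color $d$ which is not critical, let $T_d$ be the carrier of the set of vertices $v\in V_d$ with $x_{v,s}>5/6$, where $s$ is the shade of $v$. All these vertices belong to one shade $s$, because $\sum_{s\in\SSS_d}p_s\le1$. The argument for \eqref{eq:core} gives $x_{u,s}>2/3$ for all $u\in T_d$. Also $w(V_d\setminus T_d)\le6Z_d$.

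The blocks of a shade recoloring are disjoint, so $\sum_sx_{u,s}\le1$ for every vertex $u$. Hence each $T_d$ is disjoint from all the other subtrees just defined, and no vertex lies in three of the subtrees $T_s$.

Let $\Gamma$ be the graph on the main shades in which $s$ and $s'$ are adjacent if $T_s\cap T_{s'}\ne\emptyset$ or if they have the same color. Weight each main shade by the weight of its core. By Observation~\ref{obs:forest}, the edge set of $\Gamma$ is the union of a forest and a matching. Moreover, $\Gamma$ has no odd cycle of length $g\le401$. For such a cycle, \eqref{eq:core} would give a constraint \eqref{eq:cycle} with all $\delta_i\le4\eta$. Then $g(1/2-\eta)\le(g-1)/2+4\eta g$, that is, $g\ge1/(10\eta)=1000$.

\subsection{Finding a heavy independent set}

We use the layering technique of Baker \cite{Bak94} and the inequality of Harris \cite{Har60}. The latter states that two increasing events of finitely many independent bits satisfy $\Pr[A\cap A']\ge\Pr[A]\Pr[A']$.

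\begin{lemma}\label{lem:indep}
Let $\Gamma$ be a graph with nonnegative vertex weights, given as the union of a forest and a matching, and with no odd cycle of length at most $401$. An independent set with at least $0.377$ of the total weight can be found in polynomial time.
\end{lemma}
\begin{proof}
Root the trees of the forest, divide the vertices into $100$ classes by their depth modulo $100$, and delete the lightest class. At least $0.99$ of the weight remains, in a forest of depth at most $98$. Order the remaining vertices by their depth in this forest, breaking ties arbitrarily. Each vertex has at most two earlier neighbors, namely its parent and its partner in the matching.

The \emph{cone} of a vertex $s$ is the set of vertices reachable from $s$ by repeatedly moving to an earlier neighbor. Such a path uses at most $98$ forest edges and never uses two matching edges in a row, so it has at most $197$ edges. Thus cones have bounded size. Each cone induces a bipartite graph, since otherwise a breadth first search from $s$ would reveal an odd cycle of length at most $395$.

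Give each vertex an independent biased coin, and scan the vertices in order. Select a vertex if its coin shows $1$ and none of its earlier neighbors is selected. The selected set is independent. We claim that the biases can be chosen so that every vertex is selected with probability exactly $0.381$.

Assume this for the vertices before $s$, and consider the two sides of the cone of $s$. By induction along the order, the event that a vertex of the cone is selected is increasing in the coins on its own side and decreasing in the coins on the other side. The earlier neighbors of $s$ lie on one side. After complementing the coins on that side, Harris's inequality shows that none of these neighbors is selected with probability at least $0.619^2>0.381$. So a suitable bias for $s$ exists.

The expected weight selected is at least $0.99\cdot0.381>0.377$ of the total. The bias of $s$ depends only on its ordered cone, and whether $s$ is selected depends only on the coins in that cone. Hence the biases can be computed, and the coins can be fixed by conditional expectations, in polynomial time.
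\end{proof}

\subsection{Correctness and complexity}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
TREE-ROUND$(G,C,w)$:
\begin{enumerate}
\item Compute the shades with $\eps=10^{-13}$. Let $y$ be an optimal solution of LP with the constraints \eqref{eq:cycle} added.
\item Obtain a first recoloring from the derandomized ROUND$(y)$.
\item Find an independent set $J$ of $\Gamma$ by Lemma~\ref{lem:indep}. Obtain a second recoloring by giving $T_s$ to the color of $s$ for each $s\in J$, and giving $T_d$ to each color $d$ which is not critical. The remaining colors get empty blocks.
\item Return the cheaper of the two recolorings.
\end{enumerate}
\end{minipage}}
\end{center}

The second recoloring is convex, because its blocks are disjoint and $J$ contains at most one shade of each color. All steps take polynomial time. In particular, $R_d$ is computed as in the derandomization of ROUND.

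Write $\nu Z$ for the sum of $Z_d$ over the colors that are not critical. If $\nu\ge10^{-4}$, then by \eqref{eq:round} and Lemma~\ref{lem:quarter} the first recoloring costs at most $(5/4-\eta^2\nu)Z\le(5/4-10^{-12})Z$. If $\nu<10^{-4}$, then by Lemmas~\ref{lem:critical} and~\ref{lem:indep} the second recoloring costs at most
\[
\Big(\frac{0.623}{1/2-\eta}+20\eta\Big)(1-\nu)Z+6\nu Z\le(1.249+5\nu)Z\le1.2495\,Z .
\]
In both cases the cost is at most $(5/4-10^{-12})(1+10^{-13})\OPT$, which proves the following.

\begin{theorem}\label{thm:tree}
TREE-ROUND is a deterministic polynomial time $(5/4-10^{-13})$-approximation algorithm for weighted convex recoloring of trees.
\end{theorem}

\section{Hardness of Approximation}\label{sec:hard}

\subsection{Graphs of bounded treewidth}

An instance of Label Cover consists of a bipartite graph with sides $L,L'$, edge set $M$ and no isolated vertices, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling $f:L\cup L'\to\Sigma$ satisfies the edge $e=uu'$, where $u\in L$, if $\pi_e(f(u))=f(u')$. We use the following consequence of the PCP theorem \cite{ALMSS98} and of parallel repetition \cite{Raz98} (see \cite{Fei98} for the bounded degree form). For every $\delta>0$, it is NP-hard to distinguish instances in which some labeling satisfies all the edges from instances in which every labeling satisfies at most $\delta|M|$ edges, even when $|\Sigma|$ and the maximum degree are bounded in terms of $\delta$. Our use of the subsets of $\Sigma$ follows the set cover reductions of \cite{LY94,Fei98}.

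\begin{theorem}\label{thm:hardtw}
For every $\eps>0$ there is a $t$ such that approximating weighted convex recoloring within $5/4-\eps$ is NP-hard on graphs of treewidth at most $t$.
\end{theorem}
\begin{proof}
Take a Label Cover instance with $\delta=\eps$. For each edge $e=uu'$ and each set $S\subseteq\Sigma$, create a color $(e,S)$ and two vertices of this color and of weight $1$. These are the \emph{ports} $(u,e,S)$ and $(u',e,S)$, which belong to $u$ and to $u'$ respectively. There are $N=|M|2^{|\Sigma|}$ port colors. For $u\in L\cup L'$ and $i\in\Sigma$, define a nonempty set of ports of $u$ by
\[
A_{u,i}=\begin{cases}\{(u,e,S):\pi_e(i)\notin S\}&\text{if }u\in L,\\ \{(u,e,S):i\in S\}&\text{if }u\in L'.\end{cases}
\]

The \emph{gadget} of $u$ consists of its ports and of the following vertices, which have weight $2N$ and a color private to $u$. There is an \emph{anchor}, adjacent to all the ports of $u$. For every set $P$ of ports of $u$ which meets all the sets $A_{u,i}$, there is a \emph{guard} whose neighborhood is $P$. Finally, join all the anchors in a path. The size of a gadget is bounded in terms of $\eps$. The sets consisting of one gadget and the next anchor form a tree decomposition, so the treewidth is bounded in terms of $\eps$ too.

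Suppose that $f$ satisfies all the edges. Give the private color of $u$ the block consisting of its anchor, its guards and $A_{u,f(u)}$. This set is connected. Exactly one port of each color $(e,S)$ lies outside these blocks, and we retain it. The cost is $N$.

Suppose now that every labeling satisfies at most $\delta|M|$ edges, and consider a convex recoloring of cost less than $2N$. It retains all anchors and guards. So the private block of $u$ contains a neighbor of each guard of $u$. It must therefore contain some set $A_{u,i}$: otherwise the ports of $u$ outside the block would form a set $P$ meeting every $A_{u,i}$, and the guard of $P$ would have no neighbor in the block. Let $f(u)$ be such an $i$.

The retained anchors separate the two ports of each color, so each port color costs at least $1$. If $f$ does not satisfy $e=uu'$, then a quarter of the sets $S$ contain $f(u')$ but not $\pi_e(f(u))$. For these sets both ports of color $(e,S)$ are overwritten. Hence $\OPT\ge\big(1+(1-\delta)/4\big)N>(5/4-\eps)N$.
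\end{proof}

\subsection{Strings}

H{\aa}stad \cite{Has01} proved the following for every $\delta>0$. Given $m$ linear equations modulo $2$, each in three distinct variables, it is NP-hard to distinguish the case where some assignment violates at most $\delta m$ of them from the case where every assignment violates at least $(1/2-\delta)m$.

\begin{theorem}\label{thm:hardstr}
For every $\eps>0$, approximating convex recoloring of strings within $20/19-\eps$ is NP-hard, even when all weights are $1$.
\end{theorem}
\begin{proof}
Replace each equation by the four clauses, of three literals each, that exclude its violating assignments. An assignment falsifies exactly one of the four if it violates the equation, and none otherwise. Give each clause its own color and three \emph{ports} of that color and of weight $2$, one for each of its literals.

For a variable $z$ that occurs in $m_z$ equations, form the segment
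\[
\alpha_z\quad P_z\quad\gamma_z\quad\alpha_z\quad P_{\bar z}\quad\gamma_z .
\]
Here $P_z$ and $P_{\bar z}$ list the ports of the literals $z$ and $\bar z$. The symbols $\alpha_z$ and $\gamma_z$ are new colors, and their four vertices have weight $m_z$. Concatenate the segments, putting between consecutive ones a separator of weight $22m$ with a color of its own. We claim that $\OPT=19m+2U$, where $U$ is the least number of equations violated by an assignment.

Say that a recoloring \emph{closes} $z$ if it retains both vertices of color $\alpha_z$, and closes $\bar z$ if it retains both vertices of color $\gamma_z$. It cannot close both literals, and it overwrites all the ports of a closed literal.

Given an assignment, close the false literal of each variable $z$, overwriting just one vertex of weight $m_z$. This costs $\sum_zm_z=3m$. Retain one port of a true literal in each satisfied clause. A satisfied clause then costs $4$ and a falsified one costs $6$. So $\OPT\le19m+2U\le21m$.

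Conversely, an optimal recoloring retains all the separators, so each of the $4m$ clauses costs at least $4$. Call $z$ \emph{free} if neither of its literals is closed. The colors $\alpha_z$ and $\gamma_z$ together cost at least $m_z$, and at least $2m_z$ if $z$ is free. Make every closed literal false, and set the free variables independently and uniformly at random. An equation with a free variable is violated with probability $1/2$, and we may charge it one unit of the extra cost of that variable. A violated equation with no free variable has a clause whose three literals are closed, and this clause costs an extra $2$. Thus $\OPT$ is at least $19m$ plus twice the expected number of violated equations, and the claim follows.

It is therefore NP-hard to distinguish $\OPT\le(19+2\delta)m$ from $\OPT\ge(20-2\delta)m$. Finally, replace each vertex of weight $j$ by $j$ consecutive copies of weight $1$. The optimum is unchanged, because a block that retains one copy can be extended over all of them at no cost.
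\end{proof}

\section{Discussion and Future Work}\label{sec:conc}

Let $\rho_t$ be the infimum of the ratios achievable in polynomial time for weighted convex recoloring of graphs of treewidth at most $t$. Assuming P${}\ne{}$NP, our results give
\[
\frac{20}{19}\le\rho_1<\frac54,\qquad \rho_1\le\rho_2\le\cdots,\qquad \lim_{t\to\infty}\rho_t=\frac54 .
\]
Several questions remain.
\begin{itemize}
\item What is $\rho_1$, and are strings easier to approximate than trees? We made no attempt to optimize the constants in Section~\ref{sec:tree}, but a substantial improvement seems to need a different rounding.
\item Is $\rho_t<5/4$ for every $t$? The proof for trees relies on the fact that the path between two vertices is unique.
\item Our running times are polynomials of very large degree, whereas the algorithms of \cite{MS07} are practical. Can the ratio $5/4+\eps$ be reached in time $f(t,\eps)\,n^{O(1)}$, or a ratio below $2$ by a fast combinatorial algorithm?
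\end{itemize}

\end{document}
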